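\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pf}{\noindent\underline{Proof}: }

\begin{document}

\begin{center}
{\Large\bf Recovering a domain in hyperbolic space from the zeros of its Fourier transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{footnotesize}
\noindent Abstract: Kobayashi asked whether a bounded domain is determined by its null variety, the zero set of the Fourier transform of its characteristic function. We answer this for smooth horospherically convex domains in hyperbolic space $\HH^n$, for every $n\geq 2$. Two such domains with the same null variety are equal, unless they are balls of the same radius. When zeros are counted with multiplicity, we obtain the corresponding result for all bounded measurable sets. The zeros fix the transform only up to a factor depending on the boundary point, and we control this factor through the polynomial values taken by the transform at the integers.
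\end{footnotesize}

\section{Introduction}\label{intro}

Equip $\R^{n+1}$, $n\geq2$, with the form $[x,\xi]=x_0\xi_0-x_1\xi_1-\dots-x_n\xi_n$, and let $\HH^n=\{[x,x]=1,\ x_0>0\}$, with hyperbolic volume element $dx$. To a bounded measurable set $\Omega\subset\HH^n$ of positive volume we attach
\begin{equation}\label{transform}
F_\Omega(s,b)=\int_\Omega [x,(1,b)]^s\,dx,\qquad s\in\C,\quad b\in S^{n-1}.
\end{equation}
After the substitution $s=i\lambda-\frac{n-1}{2}$, this is the Helgason--Fourier transform \cite{Hel} of the characteristic function $1_\Omega$. The \underline{null variety} of $\Omega$ is
\begin{equation}
N(\Omega)=\{(s,b)\in\C\times S^{n-1}: F_\Omega(s,b)=0\}.
\end{equation}
The problem of recovering $\Omega$ from $N(\Omega)$, in Euclidean and in hyperbolic space, is due to Kobayashi \cite{Kob89,Kob94}.

\subsection{Statement of the problem and main results}

A bounded domain is \underline{horospherically convex} if each of its boundary points lies on the boundary of a closed horoball containing the domain. The null variety of a geodesic ball does not depend on its center, so balls must be exceptional in any uniqueness theorem. They are the only exception.

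\begin{thm}\label{main1}
Let $\Omega_1,\Omega_2\subset\HH^n$, $n\geq2$, be bounded horospherically convex domains with $C^\infty$ boundary. If $N(\Omega_1)=N(\Omega_2)$, then either $\Omega_1=\Omega_2$, or $\Omega_1$ and $\Omega_2$ are balls of the same radius.

The conclusion holds as soon as, for each $b$ in a set of positive measure, the zero sets of $F_{\Omega_1}(\cdot,b)$ and $F_{\Omega_2}(\cdot,b)$ differ by finitely many points.
\end{thm}

Convexity and smoothness can both be dropped if multiplicities are part of the data. We call a set \underline{radial} about $c\in\HH^n$ if, up to a null set, it is a union of geodesic spheres centered at $c$.

\begin{thm}\label{main2}
Let $\Omega_1,\Omega_2\subset\HH^n$, $n\geq2$, be bounded measurable sets of positive volume. Suppose that, for each $b$ in a set of positive measure, $F_{\Omega_1}(\cdot,b)$ and $F_{\Omega_2}(\cdot,b)$ have the same zeros with the same multiplicities. Then, up to null sets, either $\Omega_1=\Omega_2$, or both sets are radial and one is an isometric image of the other.
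\end{thm}

Except in the radial case, the zeros therefore determine the position of the set as well as its shape.

In $\R^n$ the Fourier transform of $1_\Omega$ is entire in all its variables, and Hadamard's theorem recovers it from its divisor up to a constant and a translation. In contrast, (\ref{transform}) is entire in $s$ alone. Its zeros leave undetermined a factor $z(b)^s$, with $z$ an arbitrary positive function on the sphere. Equivalently, the areas of the horospherical sections of $\Omega$ are known only up to a separate shift for each $b$. In Theorem \ref{main1} there is also an unknown rational function of $s$, with coefficients depending on $b$.

We show that $z$ must be a rational function on the sphere. If it is not constant, its denominator divides the $k$th moment $F_\Omega(k,\cdot)$ to the power $k-O(1)$. This uses up all but a bounded part of the degree of the moment, and forces $\Omega$ to be radial.

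We do not decide whether the zero set without multiplicities determines a nonsmooth or non-horospherically convex set, and we do not treat other symmetric spaces.

\subsection{Previous results}

\noindent 1) \underline{Recovery from the null variety}: Kobayashi \cite{Kob89} described the null variety at infinity for smooth strictly convex domains in $\R^n$ and their horospherically convex counterparts in $\HH^n$. To our knowledge, the uniqueness theorems drawn from this description are confined to dimension two. Bianchi \cite{Bia} obtained the Euclidean asymptotics under weaker regularity assumptions and applied them to the covariogram problem. The asymptotics encode the width of the domain and a ratio of curvatures at opposite points. Our proof does not attempt to recover the domain from these two functions.

\noindent 2) \underline{The Pompeiu problem}: Spheres contained in the null variety correspond to failure of the Pompeiu property; see Brown, Schreiber and Taylor \cite{BST} and, for symmetric spaces, Berenstein and Shahshahani \cite{BS}. Berenstein and Yang \cite{BY} characterized balls by the solvability of the associated overdetermined problem at infinitely many frequencies.

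\noindent 3) \underline{Tomography with unknown shifts}: Moment conditions are a familiar means of aligning Euclidean projections; see Basu and Bresler \cite{BB}. We borrow that principle, applying it to horospherical moments of all orders.

\subsection{Outline of the paper}

Section \ref{pre} collects the elementary properties of horospheres and of $F_\Omega$. Section \ref{mom} gives a criterion for radiality in terms of the moments. The factor $z(b)^s$ is analyzed in Section \ref{fac}, for arbitrary measurable sets. In Section \ref{mul} we use the singularities of the section function to show that the large zeros of a smooth horospherically convex domain are simple. Both theorems are proved in Section \ref{sol}.

\section{Preliminaries}\label{pre}

All sets $\Omega$ below are bounded, measurable and of positive volume $|\Omega|$. We write $K_\Omega$ for the support of the measure $1_\Omega\,dx$. A subset of $\R^{n-1}$ or $S^{n-1}$ is \underline{non-null} if it is not contained in a set of measure zero. A real-analytic function on $\R^{n-1}$ that vanishes on a non-null set vanishes identically.

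\subsection{Horospheres}

Let $\mathcal C=\{\xi:[\xi,\xi]=0,\ \xi_0>0\}$. For $\xi\in\mathcal C$, the Busemann function
\[
\beta_\xi(x)=\log[x,\xi]
\]
is convex along geodesics and satisfies $|\nabla\beta_\xi|=1$. Its sublevel sets are the closed horoballs. For fixed $x$, the map $b\mapsto\nabla\beta_{(1,b)}(x)$ is a diffeomorphism of $S^{n-1}$ onto the unit sphere of $T_x\HH^n$.

For $c\in\HH^n$, the set $\Sigma_c=\{\xi\in\mathcal C:[c,\xi]=1\}$ is a round sphere, on which the stabilizer of $c$ acts transitively. In polar coordinates $x=(\cosh r,\omega\sinh r)$ about $o=(1,0,\dots,0)$,
\begin{equation}\label{polar}
[x,(1,b)]=\cosh r-(\omega\cdot b)\sinh r.
\end{equation}

We also use the stereographic parametrization
\[
\xi(y)=(1+|y|^2,\ 2y,\ |y|^2-1),\qquad y\in\R^{n-1},
\]
which meets every ray of $\mathcal C$ but one. Writing $x=(x_0,x',x_n)$ and completing the square gives
\begin{equation}\label{stereo}
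[x,\xi(y)]=\frac{|y-w|^2+t^2}{t},\qquad t=\frac1{x_0-x_n},\quad w=tx'.
\end{equation}
Here $(w,t)\in\R^{n-1}\times(0,\infty)$ are the half-space coordinates of $x$. Thus a real quadratic polynomial with no real zero, whose leading form is a multiple of $|y|^2$, is a constant multiple of $[c,\xi(y)]$ for some $c\in\HH^n$.

\subsection{The transform}

Extend (\ref{transform}) to the cone by
\[
F_\Omega(s,\xi)=\int_\Omega[x,\xi]^s\,dx .
\]
This is homogeneous of degree $s$ in $\xi$, so its zeros in $s$ and their multiplicities depend only on the ray of $\xi$. It is entire of exponential type in $s$, real-analytic in $\xi$, and positive for real $s$. Also $F_\Omega(0,\xi)=|\Omega|$.

The continuous functions
\[
h^+_\Omega(\xi)=\max_{K_\Omega}\beta_\xi,\qquad h^-_\Omega(\xi)=\min_{K_\Omega}\beta_\xi
\]
govern the growth on the real axis:
\begin{equation}\label{growth}
\lim_{s\to\pm\infty}\frac{\log F_\Omega(s,\xi)}{s}=h^\pm_\Omega(\xi).
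\end{equation}
If $R_\Omega$ is the largest distance from $o$ to a point of $K_\Omega$, then (\ref{polar}) gives
\begin{equation}\label{radius}
\max_{\Sigma_o}h^+_\Omega=R_\Omega,\qquad \min_{\Sigma_o}h^-_\Omega=-R_\Omega .
\end{equation}

If $\Omega$ is radial about $c$, then $F_\Omega(s,\cdot)$ is constant on $\Sigma_c$. Calling this constant $\Phi(s)$, we have for every isometry $g$
\begin{equation}\label{radial}
F_\Omega(s,\xi)=\Phi(s)[c,\xi]^s,\qquad F_{g\Omega}(s,\xi)=\Phi(s)[gc,\xi]^s.
\end{equation}
So the exceptions in Theorems \ref{main1} and \ref{main2} do occur.

\section{Moments} \label{mom}

\begin{defn}
For an integer $k\geq0$, the \underline{$k$th moment} of $\Omega$ is
\[
P_k(y)=F_\Omega(k,\xi(y)),\qquad y\in\R^{n-1}.
\]
\end{defn}

By (\ref{stereo}), $P_k$ is a polynomial of degree exactly $2k$. It is positive on $\R^{n-1}$, and its leading form is a positive multiple of $|y|^{2k}$.

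\subsection{Angular dependence}

For a bounded, compactly supported function $f$ we put $F_f(k,\xi)=\int f(x)[x,\xi]^k\,dx$.

\begin{lem}\label{funk}
Let $Y$ be a spherical harmonic of degree $l$, and suppose that
\[
\int_{S^{n-1}}F_f(k,(1,b))\,Y(b)\,db=0\qquad\text{for all integers }k\geq0.
\]
Then $f_Y(r)=\int_{S^{n-1}}f(\cosh r,\omega\sinh r)Y(\omega)\,d\omega$ vanishes for almost every $r$. In particular, $f=0$ almost everywhere if $F_f(k,\cdot)=0$ for all $k$.
\end{lem}

\pf The Funk--Hecke and Rodrigues formulas \cite{Mul} give, for a polynomial $G$,
\[
\int_{S^{n-1}}G(\omega\cdot b)Y(b)\,db=\gamma_{n,l}\,Y(\omega)\int_{-1}^1G^{(l)}(\tau)(1-\tau^2)^{l+\frac{n-3}2}\,d\tau,
\]
where $\gamma_{n,l}\neq0$. Take $G(\tau)=(\cosh r-\tau\sinh r)^{l+j}$ with $j\geq0$. The last integral is then a nonzero constant times $\sinh^lr\cdot\pi_j(\cosh r)$, where
\[
\pi_j(\cosh r)=\int_{-1}^1(\cosh r-\tau\sinh r)^j(1-\tau^2)^{l+\frac{n-3}2}\,d\tau .
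\]
Odd powers of $\tau$ integrate to zero, so $\pi_j$ is a polynomial. Its coefficient of degree $j$ is $\int_{-1}^1(1-\tau)^j(1-\tau^2)^{l+\frac{n-3}2}d\tau>0$. Hence the $\pi_j$ span all polynomials. The hypothesis now reads
\[
\int_0^\infty f_Y(r)\,\pi_j(\cosh r)\sinh^{l+n-1}r\,dr=0,\qquad j\geq0,
\]
and $f_Y=0$ by the Weierstrass theorem. The last assertion follows by letting $Y$ run through a basis of $L^2(S^{n-1})$. $\blacksquare$

\subsection{A criterion for radiality}

\begin{prop}\label{criterion}
Suppose that there are $c\in\HH^n$ and an integer $D\geq0$ such that $[c,\xi(y)]^{k-D}$ divides $P_k(y)$ for all large $k$. Then $\Omega$ is radial about $c$.
\end{prop}

\pf Write $P_k=[c,\xi(y)]^{k-D}e_k(y)$, so that $\deg e_k=2D$. The points $\xi(y)/[c,\xi(y)]$ are dense in $\Sigma_c$. At such a point, homogeneity shows that $F_\Omega(k,\cdot)$ takes the value $e_k(y)/[c,\xi(y)]^D$. Therefore the restrictions of the functions $F_\Omega(k,\cdot)$, $k\geq0$, to $\Sigma_c$ span a finite-dimensional space. Each restriction is a polynomial on the sphere $\Sigma_c$, so there is one number $L$ bounding all their degrees.

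Apply an isometry taking $c$ to $o$. By Lemma \ref{funk}, on almost every geodesic sphere about $o$ the function $1_\Omega$ is orthogonal to all spherical harmonics of degree greater than $L$. It thus agrees almost everywhere on that sphere with a polynomial. This polynomial takes only the values $0$ and $1$, and $S^{n-1}$ is connected, so it is constant. $\blacksquare$

\section{The unknown exponential factor}\label{fac}

In this section we consider two sets $\Omega_1,\Omega_2$. We write $F_j(s,y)=F_{\Omega_j}(s,\xi(y))$ and $P^{(j)}_k(y)=F_j(k,y)$.

\begin{defn}
The sets $\Omega_1$ and $\Omega_2$ are \underline{comparable} if, for every $y$ in a non-null set $E\subset\R^{n-1}$, the meromorphic function $F_2(\cdot,y)/F_1(\cdot,y)$ has finitely many zeros and poles.
\end{defn}

Assume this, and fix $y\in E$. The zeros and poles of the quotient are nonreal and occur in conjugate pairs. Choose polynomials $u_y,v_y$, positive on $\R$, whose roots are respectively its poles and its zeros, with multiplicity. Then $u_yF_2/(v_yF_1)$ is entire, has no zeros, and has order at most one. By Hadamard's theorem it is the exponential of an affine function of $s$, and it is positive on $\R$. After multiplying $v_y$ by a positive constant we obtain
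\begin{equation}\label{hadamard}
u_y(s)F_2(s,y)=z(y)^s\,v_y(s)F_1(s,y),\qquad s\in\C,
\end{equation}
with $z(y)>0$. No regularity in $y$ is assumed for $z$, $u_y$ or $v_y$.

\subsection{Rationality}

Let $\mathbb K=\R(y_1,\dots,y_{n-1})$ be the field of real rational functions.

\begin{lem}\label{minors}
Let $(a_k^{1})_{k\geq0},\dots,(a^m_k)_{k\geq0}$ be sequences in $\mathbb K$. Suppose that, at each point $y$ of a non-null set, all terms are defined and the $m$ real sequences $(a^i_k(y))_{k\geq0}$ are linearly dependent. Then there are polynomials $\alpha_1(y),\dots,\alpha_m(y)$, not all zero, such that $\sum_i\alpha_ia^i_k=0$ for every $k$.
\end{lem}

\pf Each $m\times m$ minor of the matrix $(a^i_k)$ is a rational function vanishing on a non-null set, hence is zero. The matrix therefore has rank less than $m$ over $\mathbb K$. Clear the denominators in a linear relation. $\blacksquare$

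\begin{prop}\label{rational}
If $\Omega_1$ and $\Omega_2$ are comparable, there are a non-null set $E'\subset E$, a nonzero $Z\in\mathbb K$, and nonzero real polynomials $U(s,y)$, $V(s,y)$ with the following properties.
\begin{enumerate}
\item $z=Z$ on $E'$.
\item For every integer $k\geq0$, the following identity holds in $\mathbb K$:
\begin{equation}\label{integers}
U(k,y)P^{(2)}_k(y)=Z(y)^k\,V(k,y)P^{(1)}_k(y).
\end{equation}
\item For all $s\in\C$ and $y\in E'$,
\begin{equation}\label{alls}
U(s,y)F_2(s,y)=Z(y)^s\,V(s,y)F_1(s,y).
\end{equation}
\end{enumerate}
\end{prop}

\pf A countable union of null sets is null. So there is an $M$ for which
\[
E_M=\{y\in E:\deg u_y\leq M,\ \deg v_y\leq M\}
\]
is non-null. Put $\rho_k=P_k^{(2)}/P_k^{(1)}$ and $r_k=\rho_{k+1}/\rho_k$. These elements of $\mathbb K$ are defined and positive on all of $\R^{n-1}$. For $y\in E_M$, (\ref{hadamard}) gives
\begin{equation}\label{ratio}
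r_k(y)=z(y)\,\frac{v_y(k+1)\,u_y(k)}{v_y(k)\,u_y(k+1)} .
\end{equation}
Thus the sequences $(k^i)_k$ and $(k^ir_k)_k$, $0\leq i\leq2M$, are linearly dependent at every point of $E_M$. By Lemma \ref{minors} there are polynomials $A(k,y)$, $B(k,y)$, not both zero, with $A(k,y)r_k(y)=B(k,y)$ for all $k$. Since $r_k>0$, neither $A$ nor $B$ is zero.

Let $A_0(y)$ and $B_0(y)$ be their leading coefficients as polynomials in $k$. Let $E'$ be the set of $y\in E_M$ with $A_0(y)B_0(y)\neq0$; it is non-null. By (\ref{ratio}), $r_k(y)\to z(y)\in(0,\infty)$ as $k\to\infty$. Hence $A$ and $B$ have the same degree in $k$, and $z=B_0/A_0$ on $E'$. This proves the first assertion, with $Z=B_0/A_0$.

Now (\ref{hadamard}) shows that the sequences $(k^i\rho_k)_k$ and $(k^iZ^k)_k$, $0\leq i\leq M$, are linearly dependent at every point of $E'$. A second application of Lemma \ref{minors} gives (\ref{integers}), with $U,V$ not both zero. As $Z$ and the moments are nonzero, neither $U$ nor $V$ is zero.

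Finally, fix $y\in E'$. Comparison of (\ref{hadamard}) with (\ref{integers}) gives $U(k,y)v_y(k)=V(k,y)u_y(k)$ for all integers $k\geq0$. This is therefore an identity of polynomials in $s$. Together with (\ref{hadamard}) it gives (\ref{alls}). $\blacksquare$

\subsection{Rigidity}

\begin{prop}\label{dichotomy}
In Proposition \ref{rational}, either $Z$ is a positive constant, or there are $\kappa>0$ and $c_1,c_2\in\HH^n$ such that
\[
Z(y)=\kappa\,\frac{[c_2,\xi(y)]}{[c_1,\xi(y)]}
\]
and $\Omega_j$ is radial about $c_j$ for $j=1,2$.
\end{prop}

\pf Write $Z=a/d$ with $a,d$ coprime in the factorial ring $\R[y]$. Then (\ref{integers}) becomes
\begin{equation}\label{cleared}
U(k,y)\,d(y)^kP_k^{(2)}(y)=V(k,y)\,a(y)^kP_k^{(1)}(y).
\end{equation}
Let $D$ bound the degrees of $U$ and $V$ in $y$. For large $k$ the polynomials $U(k,\cdot)$ and $V(k,\cdot)$ are nonzero, so an irreducible polynomial divides either of them at most $D$ times.

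If an irreducible polynomial occurs in $d$ with multiplicity $m\geq1$, it does not divide $a$. By (\ref{cleared}) it occurs in $P_k^{(1)}$ with multiplicity at least $km-D\geq(k-D)m$. The same reasoning applies to the factors of $a$. Consequently
\begin{equation}\label{divides}
d^{\,k-D}\mid P_k^{(1)},\qquad a^{\,k-D}\mid P^{(2)}_k\qquad\text{for all large }k.
\end{equation}

Both moments have degree $2k$. Letting $k\to\infty$ in (\ref{divides}) shows that $a$ and $d$ have degree at most two. Comparing degrees in (\ref{cleared}) shows that $\deg a=\deg d$. The moments are positive, so $a$ and $d$ have no real zeros, and their common degree is $0$ or $2$. If it is $0$, then $Z$ is constant, and it is positive because $Z=z$ on $E'$.

Suppose the degree is $2$. By (\ref{divides}) the leading forms of $a$ and $d$ divide $|y|^{2k}$, so they are multiples of $|y|^2$. Indeed, this is trivial for $n=2$, and for $n\geq3$ the form $|y|^2$ is irreducible over $\R$. By the observation after (\ref{stereo}), $d$ and $a$ are constant multiples of $[c_1,\xi(y)]$ and $[c_2,\xi(y)]$ for some $c_1,c_2\in\HH^n$. The constant $\kappa$ is positive because $Z>0$ on $E'$. Proposition \ref{criterion} and (\ref{divides}) show that $\Omega_j$ is radial about $c_j$. $\blacksquare$

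\begin{thm}\label{rigidity}
Let $\Omega_1$ and $\Omega_2$ be comparable. There is an isometry $g$, which is the identity unless both sets are radial, such that
\[
h^+_{g\Omega_2}=h^+_{\Omega_1}\qquad\text{on }\mathcal C,
\]
and such that, for all $s\in\C$ and all $y$ in a non-null subset of $E$,
\begin{equation}\label{noshift}
u_y(s)F_{g\Omega_2}(s,\xi(y))=v_y(s)F_{\Omega_1}(s,\xi(y)).
\end{equation}
\end{thm}

\pf If $Z$ is a constant $\kappa$, let $g$ be the identity. Otherwise choose $g$ with $gc_2=c_1$, in the notation of Proposition \ref{dichotomy}. In that case (\ref{radial}) gives
\[
F_{g\Omega_2}(s,\xi)=\Big(\frac{[c_1,\xi]}{[c_2,\xi]}\Big)^sF_{\Omega_2}(s,\xi).
\]
In both cases, (\ref{hadamard}) and (\ref{alls}) take the form
\begin{eqnarray}
\label{k1} u_y(s)F_{g\Omega_2}(s,\xi(y))&=&\kappa^s\,v_y(s)F_{\Omega_1}(s,\xi(y)),\\
\label{k2} U(s,y)F_{g\Omega_2}(s,\xi(y))&=&\kappa^s\,V(s,y)F_{\Omega_1}(s,\xi(y)),
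\end{eqnarray}
for $y\in E'$. Both sides of (\ref{k2}) are real-analytic in $y$, so (\ref{k2}) holds for every $y\in\R^{n-1}$.

For $y$ outside a proper algebraic set, $U(\cdot,y)$ and $V(\cdot,y)$ are nonzero polynomials. Letting $s\to\pm\infty$ in (\ref{k2}) and using (\ref{growth}), we find
\[
h^\pm_{g\Omega_2}=h^\pm_{\Omega_1}+\log\kappa
\]
at $\xi(y)$. By continuity and homogeneity, these two identities hold on all of $\mathcal C$. Now apply (\ref{radius}). The upper sign gives $R_{g\Omega_2}=R_{\Omega_1}+\log\kappa$, and the lower sign gives $R_{g\Omega_2}=R_{\Omega_1}-\log\kappa$. Hence $\kappa=1$, and both assertions follow. $\blacksquare$

\section{Multiple zeros}\label{mul}

Throughout this section $\Omega$ is a bounded horospherically convex domain with $C^\infty$ boundary and outward unit normal $\nu$.

\subsection{Horospherical sections}

We first note that
\begin{equation}\label{hull}
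K_\Omega=\overline\Omega=\bigcap_{\xi\in\mathcal C}\{\beta_\xi\leq h^+_\Omega(\xi)\}.
\end{equation}
Indeed, let $x\notin\overline\Omega$, and let $x'$ be a nearest point of $\partial\Omega$. The geodesic from $x'$ to $x$ leaves along $\nu(x')$, which is also the outward normal of the supporting horoball at $x'$. So $x$ lies outside that horoball. In particular $\overline\Omega$ is geodesically convex.

\begin{lem}\label{sections}
For almost every $b\in S^{n-1}$ the following holds, with $\xi=(1,b)$, $h^\pm=h^\pm_\Omega(\xi)$ and $\mu=\frac{n-1}2$. The area $S(t)$ of $\Omega\cap\{\beta_\xi=t\}$ is smooth on $(h^-,h^+)$. Near the endpoint $h^\pm$ of this interval,
\[
S(t)=|t-h^\pm|^\mu a_\pm(t),
\]
where $a_\pm$ is smooth up to the endpoint and $a_\pm(h^\pm)>0$.
\end{lem}

\pf A point $x\in\partial\Omega$ is critical for $\beta_\xi|_{\partial\Omega}$ exactly when $\nabla\beta_\xi(x)=\pm\nu(x)$. With the plus sign, the supporting horoball at $x$ is $\{\beta_\xi\leq\beta_\xi(x)\}$, so $\beta_\xi(x)=h^+$. With the minus sign, $x$ minimizes the convex function $\beta_\xi$ on the convex set $\overline\Omega$, so $\beta_\xi(x)=h^-$. Thus every horosphere $\{\beta_\xi=t\}$ with $h^-<t<h^+$ is transverse to $\partial\Omega$, and $S$ is smooth there.

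The map $b\mapsto\nabla\beta_{(1,b)}(x)$ is a diffeomorphism onto the unit sphere. Orthogonal projection of that sphere to $T_x\partial\Omega$ is a submersion at $\pm\nu(x)$. By parametric transversality, $\beta_\xi|_{\partial\Omega}$ is therefore a Morse function for almost every $b$. Fix such a $b$.

The maximum $h^+$ is attained at finitely many points, all on $\partial\Omega$. Near each of them the Morse lemma provides coordinates $(w,t)\in\R^{n-1}\times\R$, with $t=\beta_\xi$, in which $\Omega=\{t<h^+-|w|^2\}$. Let $J(w,t)\,dw\,dt$ be the volume element and put $\tau=h^+-t$. The contribution of this point to $S(t)$ is
\[
\int_{|w|^2<\tau}J(w,t)\,dw=\tau^\mu\int_{|w|<1}J(\sqrt\tau\,w,t)\,dw .
\]
The last integral is smooth and even in $\sqrt\tau$, hence smooth in $\tau\geq0$. It is also positive. Summing over the maximum points gives the assertion at $h^+$. The argument at $h^-$ is the same. $\blacksquare$

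\subsection{Simplicity of the large zeros}

\begin{prop}\label{simple}
For almost every $b$, the function $F_\Omega(\cdot,b)$ has only finitely many multiple zeros.
\end{prop}

\pf Take $b$ as in Lemma \ref{sections}. Write $F=F_\Omega(\cdot,b)$ and $\ell=h^+-h^->0$. By the coarea formula, $F(s)=\int e^{st}S(t)\,dt$. Therefore
\begin{equation}\label{derivative}
e^{-sh^+}\big(F'(s)-h^-F(s)\big)=\int_0^\infty e^{-s\tau}T(\tau)\,d\tau,
\end{equation}
where $T(\tau)=(\ell-\tau)S(h^+-\tau)$ for $\tau<\ell$, and $T(\tau)=0$ for $\tau\geq\ell$.

The factor $\ell-\tau$ weakens the singularity at $\tau=\ell$ by one order. More precisely, $T(\tau)-\ell a_+(h^+)\tau^\mu e^{-\tau}$ is a sum of three terms:
\begin{enumerate}
\item $\tau^{\mu+1}$ times a smooth function supported near $0$;
\item $(\ell-\tau)_+^{\mu+1}$ times a smooth function supported near $\ell$;
\item a smooth function that vanishes near $0$ and decays exponentially with all its derivatives.
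\end{enumerate}
The Laplace transform of each term is $O(|s|^{-\mu-2})$ as $|s|\to\infty$, uniformly in $\operatorname{Re}s\geq0$. For the third term this follows by integration by parts. For the first two, cut off smoothly at distance $1/|s|$ from the singular point, estimate the inner part directly, and integrate by parts more than $\mu+2$ times in the outer part.

The right side of (\ref{derivative}) is thus
\[
\ell\,a_+(h^+)\,\Gamma(\mu+1)\,(s+1)^{-\mu-1}+O(|s|^{-\mu-2}),
\]
which is nonzero for large $s$ with $\operatorname{Re}s\geq0$. So $F$ and $F'$ have no large common zero in that half-plane. For $\operatorname{Re}s\leq0$, apply the same argument to $h^+F-F'$, exchanging the two endpoints. $\blacksquare$

\section{Solution to the inverse problem}\label{sol}

\noindent\underline{Proof of Theorem \ref{main1}}: It suffices to prove the second statement. For almost every $b$ in the given set, Proposition \ref{simple} applies to both domains. For such $b$, outside a finite subset of $\C$, the two transforms have the same zeros and these zeros are simple. Their quotient then has finitely many zeros and poles. Stereographic projection preserves null sets, so $\Omega_1$ and $\Omega_2$ are comparable.

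Let $g$ be the isometry of Theorem \ref{rigidity}. Since $h^+_{g\Omega_2}=h^+_{\Omega_1}$, formula (\ref{hull}) shows that $g\Omega_2$ and $\Omega_1$ have the same closure. Their boundaries are smooth, so $g\Omega_2=\Omega_1$. Either $g$ is the identity, or both domains are radial. A convex radial domain is a ball, and the theorem follows. $\blacksquare$

\vskip.3cm
\noindent\underline{Proof of Theorem \ref{main2}}: The two sets are comparable, and $u_y$ and $v_y$ are positive constants for $y\in E$. By (\ref{noshift}),
\[
F_{g\Omega_2}(s,\xi(y))=C(y)F_{\Omega_1}(s,\xi(y))
\]
for all $s$ and all $y$ in a non-null set. Setting $s=0$ gives $C(y)=|\Omega_2|/|\Omega_1|=:C$. By analyticity the identity then holds for every $y$.

All moments of $1_{g\Omega_2}-C1_{\Omega_1}$ therefore vanish. By Lemma \ref{funk} this function is zero almost everywhere. Hence $C=1$ and $g\Omega_2=\Omega_1$ up to a null set, where $g$ is the identity unless both sets are radial. $\blacksquare$

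\begin{rem}
In the setting of Theorem \ref{main2}, the position of $\Omega$ can be read off explicitly. For each $y$, let $\Pi(\cdot,y)$ be any entire function of order at most one that has the zeros of $F_\Omega(\cdot,\xi(y))$, with multiplicity, and satisfies $\Pi(0,y)=1$. By Hadamard's theorem,
\[
\frac{\Pi(k,y)}{\Pi(1,y)^k}=|\Omega|^{k-1}\,\frac{P_k(y)}{P_1(y)^k},
\]
whatever the choice of $\Pi$. Here $P_1(y)=[m,\xi(y)]$ with $m=\int_\Omega x\,dx$, and $P_1$ is irreducible over $\R$. If $\Omega$ is not radial, Proposition \ref{criterion} shows that one of these rational functions is nonconstant. Its reduced denominator is a positive power of $P_1$, which determines the center of mass $m/[m,m]^{1/2}$.
\end{rem}

\end{document}
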